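\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\Ci}{\mathbb C}
\newcommand{\Ni}{\mathbb N}
\newcommand{\Qi}{\mathbb Q}
\newcommand{\Ri}{\mathbb R}
\newcommand{\Zi}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\IIm}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newenvironment{parts}{\begin{enumerate}[label={\rm(\alph*)}]}{\end{enumerate}}
\newenvironment{equivs}{\begin{enumerate}[label={\rm(\roman*)}]}{\end{enumerate}}

\begin{document}

\begin{center}
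{\Large\bf Jordan blocks of non-backtracking matrices\\[2mm]
and poles of Ihara zeta functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $C$ be a square integer matrix with no eigenvalue in the closed unit disc.
We construct a finite connected graph of minimum degree at least two whose
non-backtracking matrix has, at every eigenvalue of $C$, exactly the same Jordan
blocks as $C$. In particular, Jordan blocks of every size occur. The graph can
be chosen with minimum degree at least $\delta$ if the eigenvalues of $C$ have
modulus larger than $\sqrt{\delta-1}$, and this radius is optimal. As a
consequence we determine all numbers which are eigenvalues, or defective
eigenvalues, of such non-backtracking matrices, and hence all poles of Ihara zeta
functions of finite graphs.
\end{abstract}

\section{Introduction}\label{S1}

The non-backtracking matrix $B_G$ of a finite graph $G$ is indexed by the directed
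edges of $G$, and its powers count the walks which never reverse their last step.
It was introduced by Hashimoto \cite{Has}, and $\det(I-uB_G)^{-1}$ is the Ihara zeta
function of $G$, see \cite{Bass,Ihara,KS,Terras}. Its spectrum governs community
detection in sparse graphs \cite{BLM,Krz} and the mixing of random walks \cite{LP}.
In contrast to the adjacency matrix, $B_G$ is in general not normal. So besides the
eigenvalues one has to know the Jordan blocks in order to describe its powers.

This paper deals with the question of which Jordan blocks are possible. Vertices of
degree one only contribute to the eigenvalue $0$, and one usually assumes that $G$ has
minimum degree at least two. For regular graphs all Jordan blocks have size at most
two, by the decomposition of Lubetzky and Peres \cite{LP}. For general graphs
Torres \cite{Tor} analysed the eigenvalues on the unit circle and conjectured that
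$B_G$ is always diagonalizable. Heysse, Lorenzen and Reinhart \cite{HLR}, using results
of Glover and Kempton \cite{GK}, disproved this conjecture. They constructed three
infinite families of graphs with a defective eigenvalue and collected data on the
graphs with at most ten vertices. To the best of our knowledge it has remained open
whether the size of the Jordan blocks is bounded, and which numbers can be defective
eigenvalues.

To describe the answer, consider a single eigenvalue $\lambda$. Since $B_G$ is an
integer matrix, $\lambda$ is an algebraic integer and its Galois conjugates are
eigenvalues with the same block sizes. Moreover, $B_G^{-1}$ is a contraction. Hence,
if $\lambda$ is defective, then
\begin{equation}\label{eintro}
\mbox{$\lambda$ is an algebraic integer and all its conjugates have modulus larger than $1$.}
\end{equation}
(A number is always counted among its own conjugates.) Our main result,
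Theorem~\ref{tmain}, shows that there is no other restriction. If $\lambda$ satisfies
\eqref{eintro} and $k_1,\ldots,k_t\in\Ni$, then there is a connected graph whose
Jordan blocks at $\lambda$ have exactly the sizes $k_1,\ldots,k_t$. This can be
arranged at finitely many non-conjugate numbers simultaneously. For graphs of minimum
degree at least $\delta$ the same is true with the radius $\sqrt{\delta-1}$ in place
of $1$, whereas in the closed disc of this radius there are no blocks of size three.

In the proof we attach rooted graphs to the vertices of a fixed graph. A rooted graph
acts on the remaining vertices only through a rational function, its
Dirichlet-to-Neumann map. We study these functions modulo an integer polynomial with
multiple zeros and show that their residue classes form a group under addition, so
that exact cancellations of high order are possible. The idea of proving that such a
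semigroup is a group is due to Salez \cite{Sal}, who showed in this way that every
totally real algebraic integer is an adjacency eigenvalue of a tree. Here one has to
treat non-real points and derivatives of all orders, and trees are of no use since
their Dirichlet-to-Neumann maps vanish. We work instead with bouquets of cycles at the
end of a long path.

Section~\ref{S2} collects the facts on Jordan chains of matrix functions that we need.
In Section~\ref{S3} we pass from $B_G$ to a quadratic matrix polynomial, derive the
necessary conditions and compute some Dirichlet-to-Neumann maps. The main theorem is
stated and proved in Section~\ref{S4}, where the essential step is Lemma~\ref{lkey}.
In Section~\ref{S5} we impose additional requirements on the graph: planarity and large
girth in Subsection~\ref{S51}, and a prescribed induced subgraph in Subsection~\ref{S52}.

\section{Jordan chains of matrices and matrix functions}\label{S2}

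Let $M$ be a square matrix function which is holomorphic near $\lambda\in\Ci$, with
$\det M\not\equiv0$. Following Keldysh \cite{Kel}, vectors $f_0,\ldots,f_{k-1}$ with
$f_0\neq0$ are called a {\bf Jordan chain} of length $k$ for $M$ at $\lambda$ if
\[
M(z)\sum_{i=0}^{k-1}(z-\lambda)^if_i=O\bigl((z-\lambda)^k\bigr)\qquad(z\to\lambda).
\]
By the theorem on the local Smith form (see \cite{GLR,GS}) there are matrix functions
$U_1$ and $U_2$, holomorphic and invertible near $\lambda$, and
$k_1,\ldots,k_n\in\Ni_0$, unique up to order, such that
\[
M(z)=U_1(z)\diag\bigl((z-\lambda)^{k_1},\ldots,(z-\lambda)^{k_n}\bigr)U_2(z).
\]
We call the unordered list of the non-zero $k_i$ the {\bf Jordan type} of $M$ at
$\lambda$. Its largest entry is the maximal length of a Jordan chain. If $C$ is a square
matrix, then the Jordan type of $z\mapsto zI-C$ at $\lambda$ is the list of the sizes of
the Jordan blocks of $C$ at $\lambda$, and we refer to it as the Jordan type of $C$ at
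$\lambda$. An eigenvalue is {\bf semisimple} if all these sizes are equal to one, and
{\bf defective} otherwise.

\begin{lemma}\label{lschur}
Let $M$ be a square matrix function which is holomorphic near $\lambda$, with
$\det M\not\equiv0$.
\begin{parts}
\item\label{lschur-1}
Suppose that $M=\left(\begin{smallmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{smallmatrix}\right)$
and that $M_{22}(\lambda)$ is invertible. Then $M$ and the Schur complement
$M_{11}-M_{12}M_{22}^{-1}M_{21}$ have the same Jordan type at $\lambda$.
\item\label{lschur-2}
Suppose that $M=\diag(h_1,\ldots,h_n)+O((z-\lambda)^N)$, where $h_i$ is holomorphic and
has a zero of order $k_i\in\{0,\ldots,N-1\}$ at $\lambda$. Then the Jordan type of $M$
at $\lambda$ consists of the non-zero $k_i$.
\end{parts}
\end{lemma}

\begin{proof}
`\ref{lschur-1}'. Multiplication from both sides by invertible block triangular matrix
functions transforms $M$ into the direct sum of the Schur complement and $M_{22}$.

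`\ref{lschur-2}'. One has $M=(I+O(z-\lambda))\diag(h_1,\ldots,h_n)$.
\end{proof}

Taking the Schur complement will be called {\bf eliminating} the indices of $M_{22}$.
Recall that eliminations can be carried out in stages, and that $\det M$ is the product
of $\det M_{22}$ and the determinant of the Schur complement.

\section{Non-backtracking matrices and Dirichlet-to-Neumann maps of graphs}\label{S3}

All graphs are finite, undirected and without loops or multiple edges. Let $G$ be a graph
with vertex set $V$, and let $\vec E$ be the set of ordered pairs $(u,v)$ of adjacent
vertices. The {\bf non-backtracking matrix} $B_G$ acts on $\Ci^{\vec E}$ by
\[
(B_Gf)(u,v)=\sum_{w\sim v,\ w\neq u}f(v,w).
\]
Let $A_G$ be the adjacency matrix and $D_G$ the diagonal matrix of the degrees. Define
\[
M_G(z)=(z^2-1)I+D_G-zA_G.
\]
The first lemma is a form of the Ihara--Bass formula \cite{Bass,Ihara}. For its
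consequences for the Jordan form see also \cite{GK} and \cite{HLR} Section~2.

\begin{lemma}\label{lbass}
Let $\lambda\in\Ci\setminus\{-1,1\}$. Then $B_G$ and $M_G$ have the same Jordan type at
$\lambda$.
\end{lemma}

\begin{proof}
Define $S\colon\Ci^V\to\Ci^{\vec E}$, $T\colon\Ci^{\vec E}\to\Ci^V$ and
$J\colon\Ci^{\vec E}\to\Ci^{\vec E}$ by
\[
(Sf)(u,v)=f(v),\qquad (Tf)(v)=\sum_{w\sim v}f(v,w),\qquad (Jf)(u,v)=f(v,u).
\]
Then $B_G=ST-J$, $TS=A_G$, $TJS=D_G$ and $J^2=I$. Near $\lambda$ both diagonal blocks of
$\left(\begin{smallmatrix}zI+J&S\\T&I\end{smallmatrix}\right)$ are invertible. The two
Schur complements are $zI-B_G$ and
\[
I-\frac{T(zI-J)S}{z^2-1}=\frac{M_G(z)}{z^2-1}.
\]
Now use Lemma~\ref{lschur}\ref{lschur-1}.
\end{proof}

Next we derive the restrictions on the Jordan blocks. Statement~\ref{pnec-1} below is
known, cf.\ \cite{KS,Tor}, and the argument with the imaginary part in
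Statement~\ref{pnec-2} is the one behind the bound of Kotani and Sunada \cite{KS} for
non-real eigenvalues. We include the short proofs.

\begin{proposition}\label{pnec}
Let $G$ be a graph of minimum degree at least $\delta\geq2$ and let $\lambda$ be an
eigenvalue of $B_G$.
\begin{parts}
\item\label{pnec-1}
One has $|\lambda|\geq1$. If $|\lambda|=1$, then $\lambda$ is semisimple and a root of unity.
\item\label{pnec-2}
If $|\lambda|^2\leq\delta-1$, then all Jordan blocks at $\lambda$ have size at most two.
If in addition $\lambda^2\neq\delta-1$, then $\lambda$ is semisimple.
\end{parts}
\end{proposition}

\begin{proof}
`\ref{pnec-1}'. The matrix $JB_G=JST-I$ is a direct sum of symmetric matrices, one for
each vertex $v$, with eigenvalues $\deg v-1$ and $-1$. Since $J$ is unitary, $B_G$ is
invertible and $\|B_G^{-1}\|\leq1$. So $|\lambda|\geq1$, and eigenvalues of modulus one
are semisimple. Suppose that $|\lambda|=1$. Then $1/\lambda=\overline\lambda$ is a conjugate
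of $\lambda$, and hence the set of conjugates is invariant under inversion. All conjugates
are eigenvalues of $B_G$. Therefore they all have modulus one, and $\lambda$ is a root
of unity by Kronecker's theorem.

`\ref{pnec-2}'. By Statement~\ref{pnec-1} we may assume that $|\lambda|>1$. Write
$\beta=\delta-1$ and $Q=D_G-I\geq\beta I$. By Lemma~\ref{lbass} it suffices to consider
$F(z)=z^{-1}M_G(z)=zI+z^{-1}Q-A_G$. Let $f_0,f_1$ be a Jordan chain for $F$ at $\lambda$,
so that
\begin{equation}\label{echain}
F(\lambda)f_0=0\quad\mbox{and}\quad F(\lambda)f_1+F'(\lambda)f_0=0.
\end{equation}
Suppose that $\lambda\notin\Ri$. From
\[
0=\IIm(F(\lambda)f_0,f_0)=(\IIm\lambda)\bigl(\|f_0\|^2-|\lambda|^{-2}(Qf_0,f_0)\bigr)
\]
it follows that $|\lambda|^2=\beta$ and $Qf_0=\beta f_0$. Then $\lambda+\beta/\lambda$ is
real and $F(\lambda)^*f_0=F(\lambda)f_0=0$. Now \eqref{echain} gives
$0=(F'(\lambda)f_0,f_0)=(1-\beta\lambda^{-2})\|f_0\|^2$, which is impossible.

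So $\lambda$ is real. Then $F(\lambda)$ is Hermitian and \eqref{echain} gives
$(F'(\lambda)f_0,f_0)=0$. Since $F'(\lambda)=I-\lambda^{-2}Q\leq(1-\beta\lambda^{-2})I\leq0$,
one obtains $\lambda^2=\beta$ and $F'(\lambda)f_0=0$. If the chain could be extended by a
vector $f_2$, then $F(\lambda)f_2+F'(\lambda)f_1+\lambda^{-3}Qf_0=0$. The inner product with
$f_0$ yields $(Qf_0,f_0)=0$, a contradiction.
\end{proof}

A {\bf rooted graph} is a connected graph $G$ with at least one edge and a distinguished
vertex $o$, the root. The other vertices are called {\bf interior}. Let $M_G^\circ$ be the
submatrix of $M_G$ indexed by the interior vertices. Its determinant is a monic integer
polynomial. If $\det M_G^\circ(z)\neq0$, then there is a unique $f\in\Ci^V$ such that
$f(o)=1$ and $(M_G(z)f)(v)=0$ for all $v\neq o$. The {\bf Dirichlet-to-Neumann map} of $G$
is the rational function $\Lambda_G\in\Qi(z)$ given by
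\[
\Lambda_G(z)=\sum_{v\sim o}\bigl(1-zf(v)\bigr).
\]
Thus eliminating the interior vertices from $M_G$ leaves the scalar $z^2-1+\Lambda_G$.

To {\bf attach} $G$ at a vertex $v$ of a graph $H$ means to form the disjoint union and
to identify $o$ with $v$. Let $H'$ be the resulting graph. The matrix $D_{H'}-zA_{H'}$ is
a sum of contributions of the single edges. Hence $M_G^\circ$ is a diagonal block of
$M_{H'}$, and eliminating the interior vertices of $G$ from $M_{H'}$ leaves
\begin{equation}\label{eglue}
M_H+\Lambda_GE_v,
\end{equation}
where $E_v$ is the matrix with entry $1$ at $(v,v)$ and zeros elsewhere. Two special cases
will be used repeatedly. The {\bf wedge} $G_1\vee G_2$ of two rooted graphs is obtained by
identifying their roots. It satisfies
\begin{equation}\label{ewedge}
M^\circ_{G_1\vee G_2}=M^\circ_{G_1}\oplus M^\circ_{G_2}\quad\mbox{and}\quad
\Lambda_{G_1\vee G_2}=\Lambda_{G_1}+\Lambda_{G_2}.
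\end{equation}
The rooted graph $G^+$ is obtained by attaching $G$ at one end of a single edge, the other
end being the new root. By \eqref{eglue} it satisfies
\begin{equation}\label{estem}
\det M^\circ_{G^+}=(z^2+\Lambda_G)\det M_G^\circ\quad\mbox{and}\quad
\Lambda_{G^+}=1-\frac{z^2}{z^2+\Lambda_G}=\frac{\Lambda_G}{z^2+\Lambda_G}.
\end{equation}

For $r\in\Ni$ and $n\geq3$ let $L_{0,r,n}$ be the wedge of $r$ cycles of length $n$, and
define $L_{j+1,r,n}=L_{j,r,n}^+$ for all $j\in\Ni_0$. So $L_{j,r,n}$ is a bouquet of cycles
joined to the root by a path of length $j$. Its interior vertices have degree at least two.

\begin{lemma}\label{lex}
\mbox{}
\begin{parts}
\item\label{lex-1}
Let $P=2r+z^{2j}(z^n+1-2r)$. Then $\Lambda_{L_{j,r,n}}=2r(1-z^2)/P$. If $|\lambda|>1$, then
$M^\circ_{L_{j,r,n}}(\lambda)$ is invertible if and only if $P(\lambda)\neq0$.
\item\label{lex-2}
Let $K$ be the complete graph on $m+1$ vertices, with any root. Then
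\[
\det M_K^\circ=(z^2+z+m-1)^{m-1}\bigl(z^2-(m-1)(z-1)\bigr)
\]
and $\Lambda_K=m-mz^2/\bigl(z^2-(m-1)(z-1)\bigr)$.
\item\label{lex-3}
Let $H'$ be obtained from a graph $H$ by joining two distinct vertices $u$ and $v$ by a new
path of length $n\geq2$. Let $a_n=(z^2-1)/(z^{2n}-1)$. Then the diagonal block of $M_{H'}$
indexed by the $n-1$ new vertices has determinant $1/a_n$. Eliminating these vertices leaves
$M_H$, with $a_n$ added to the entries $(u,u)$ and $(v,v)$, and $-z^na_n$ added to the
entries $(u,v)$ and $(v,u)$.
\end{parts}
\end{lemma}

\begin{proof}
`\ref{lex-3}'. The block is tridiagonal with entries $z^2+1$ and $-z$. By induction its
determinant is $1+z^2+\ldots+z^{2n-2}$. The solution of
$(z^2+1)f(i)=zf(i-1)+zf(i+1)$ with $f(0)=1$ and $f(n)=0$ is
$f(i)=(z^{n-i}-z^{i-n})/(z^n-z^{-n})$. Then $1-zf(1)=a_n$ and $-zf(n-1)=-z^na_n$.

`\ref{lex-1}'. For one cycle the same computation gives $\det M^\circ=1/a_n$ and
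$\Lambda=2a_n(1-z^n)=2(1-z^2)/(z^n+1)$. Write $P_j$ for $P$. Then $P_0=z^n+1$, so the formula
for $j=0$ follows from \eqref{ewedge}. Since
\[
z^2+\frac{2r(1-z^2)}{P_j}=\frac{P_{j+1}}{P_j},
\]
one deduces from \eqref{estem} by induction the formula for all $j$, together with
$\det M^\circ_{L_{j,r,n}}=a_n^{-r}P_j/P_0$. The functions $a_n$ and $P_0$ have no zeros or
poles in $\{z\in\Ci:|z|>1\}$.

`\ref{lex-2}'. The matrix $M_K^\circ$ has the eigenvalue $z^2-(m-1)(z-1)$ on the constant
vectors and $z^2+z+m-1$ on their orthogonal complement. At each interior vertex the solution
$f$ has the value $z/(z^2-(m-1)(z-1))$.
\end{proof}

\section{Jordan blocks of non-backtracking matrices}\label{S4}

We now prove that outside the disc of Proposition~\ref{pnec} a non-backtracking matrix is
subject to no more restrictions than an arbitrary integer matrix.

\begin{theorem}\label{tmain}
Let $\delta\geq2$ be an integer and let $C$ be a square integer matrix such that
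$|\lambda|>\sqrt{\delta-1}$ for every eigenvalue $\lambda$ of $C$. Then there exists a
connected graph $G$ of minimum degree at least $\delta$ such that $B_G$ and $C$ have the same
Jordan type at every eigenvalue of $C$.
\end{theorem}

For a single eigenvalue this gives a dichotomy.

\begin{corollary}\label{cdich}
Let $\delta\geq2$ be an integer and $\lambda\in\Ci$. The following are equivalent.
\begin{equivs}
\item\label{cdich-1}
The number $\lambda$ is an algebraic integer and all its conjugates have modulus larger than
$\sqrt{\delta-1}$.
\item\label{cdich-2}
For all $t\in\Ni$ and $k_1,\ldots,k_t\in\Ni$ there is a connected graph $G$ of minimum degree
at least $\delta$ such that $B_G$ has Jordan type $k_1,\ldots,k_t$ at $\lambda$.
\item\label{cdich-3}
There is a graph $G$ of minimum degree at least $\delta$ such that $B_G$ has a Jordan block of
size at least three at $\lambda$.
\end{equivs}
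If $\delta=2$, then `three' may be replaced by `two'.
\end{corollary}

\begin{proof}
`\ref{cdich-1}$\Rightarrow$\ref{cdich-2}'. Let $p$ be the minimal polynomial of $\lambda$. Apply
Theorem~\ref{tmain} to the direct sum of the companion matrices of $p^{k_1},\ldots,p^{k_t}$.

`\ref{cdich-2}$\Rightarrow$\ref{cdich-3}'. Trivial.

`\ref{cdich-3}$\Rightarrow$\ref{cdich-1}'. The integer matrix $B_G$ has the same Jordan type at all
conjugates of $\lambda$. Use Proposition~\ref{pnec}\ref{pnec-2}, and
Proposition~\ref{pnec}\ref{pnec-1} for the last assertion.
\end{proof}

\begin{corollary}\label{cpoles}
A complex number is an eigenvalue of $B_G$ for some graph $G$ of minimum degree at least two if
and only if it is a root of unity or satisfies \eqref{eintro}. The poles of the Ihara zeta
functions of these graphs are precisely the reciprocals of such numbers.
\end{corollary}

\begin{proof}
The necessity follows from Proposition~\ref{pnec}\ref{pnec-1}, applied to all conjugates. If $G$
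is a cycle of length $n$, then $B_G$ is a direct sum of two cyclic permutation matrices of order
$n$. This yields all roots of unity. The other numbers are covered by Corollary~\ref{cdich}.
\end{proof}

\begin{remark}
For general $\delta$ one cannot replace `three' by `two' in Corollary~\ref{cdich}. If $G$ is
$\delta$-regular with $\delta\geq3$ and $2\sqrt{\delta-1}$ is an eigenvalue of $A_G$, then
diagonalizing $A_G$ in Lemma~\ref{lbass} gives a block of size two at $\sqrt{\delta-1}$,
cf.\ \cite{LP}. An example with $\delta=5$ is the Cartesian product of a cycle of length six and
the complete graph on four vertices. We also point out that Theorem~\ref{tmain} gives no bound
on the number of vertices or on the maximum degree of $G$.
\end{remark}

The proof of Theorem~\ref{tmain} takes place in a quotient ring. Let $q\in\Zi[z]$ be a non-constant
monic polynomial, possibly with multiple zeros, and let $\Sigma$ be its set of zeros. Set
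\[
\cO=\Zi[z]/(q)\ \subset\ \cR=\Qi[z]/(q)\ \subset\ \cV=\Ri[z]/(q).
\]
Every $h\in\Qi(z)$ without poles in $\Sigma$ has a residue class in $\cR$, which we again denote by
$h$. It is invertible if and only if $h$ has no zero in $\Sigma$. The class is determined by the
derivatives $h^{(i)}(\lambda)$, where $\lambda\in\Sigma$ and $i$ is smaller than the multiplicity of
$\lambda$ in $q$. In particular, uniform convergence near $\Sigma$ implies convergence in the
finite-dimensional space $\cV$. We call a rooted graph $G$ {\bf non-resonant} if $\det M_G^\circ$
has no zero in $\Sigma$. Then $\Lambda_G$ has no pole in $\Sigma$, and we call its class in $\cR$
the {\bf value} of $G$.

We need three lemmas. The first one is elementary.

\begin{lemma}\label{lcone}
Let $\cS\subset\cR$ be closed under addition. Suppose that no non-zero linear functional
$\ell\colon\cV\to\Ri$ is non-negative on $\cS$. Then $\cS$ is a group, and for every $x\in\cR$ there
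is an $m\in\Ni$ such that $mx\in\cS$.
\end{lemma}

\begin{proof}
By the separation theorem the convex cone generated by $\cS$ is dense in $\cV$, and hence equal to
$\cV$. Let $x\in\cR\setminus\{0\}$. By Carath\'eodory's theorem $x$ is a combination with positive
coefficients of linearly independent elements of $\cS$. These coefficients are the unique solution of
a rational linear system, so they are rational. Hence $mx\in\cS$ for some $m\in\Ni$. Now let
$s\in\cS\setminus\{0\}$ and choose $m\in\Ni$ with $-ms\in\cS$. Adding $s$ repeatedly shows that
$-s\in\cS$ and $0\in\cS$.
\end{proof}

The next lemma is the core of the paper. The value $1-z^2$ in its second part is exactly what is
needed to cancel the term $z^2-1$ in the diagonal of $M_G$.

\begin{lemma}\label{lkey}
Suppose that $|\lambda|>1$ for all $\lambda\in\Sigma$ and let $g\geq3$. Let $\cS_g\subset\cR$ be the
set of values of all finite wedges of non-resonant graphs $L_{j,r,n}$ with $n\geq g$.
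\begin{parts}
\item\label{lkey-1}
The set $\cS_g$ is a group, and for every $x\in\cR$ there is an $m\in\Ni$ such that $mx\in\cS_g$.
\item\label{lkey-2}
$1-z^2\in\cS_g$.
\end{parts}
\end{lemma}

\begin{proof}
`\ref{lkey-1}'. By \eqref{ewedge} the set $\cS_g$ is closed under addition. We verify the other
hypothesis of Lemma~\ref{lcone}. Suppose that $\ell\neq0$ is non-negative on $\cS_g$. Since $z^2-1$
is invertible in $\cV$, there are $\alpha_{\lambda,i}\in\Ci$, not all zero, such that
\[
\ell\bigl((z^2-1)h\bigr)=\sum_{\lambda\in\Sigma}\sum_i\alpha_{\lambda,i}\,h^{(i)}(\lambda)
\]
for all $h\in\cV$. Let $\rho>1$ be the smallest modulus of a $\lambda$ for which some
$\alpha_{\lambda,i}$ is non-zero, and let $\Sigma_0=\{\lambda\in\Sigma:|\lambda|=\rho\}$. Let $\mu$ be
the largest $i$ such that $\alpha_{\lambda,i}\neq0$ for some $\lambda\in\Sigma_0$. For
$\lambda\in\Sigma_0$ set
\[
c_\lambda=(-\lambda)^{-\mu}\alpha_{\lambda,\mu}\quad\mbox{and}\quad\omega_\lambda=\lambda/\rho,
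\]
where coefficients that do not occur are read as zero. Then not all $c_\lambda$ vanish. By compactness
of the torus there is a sequence of integers $j_\nu\to\infty$ such that
$\omega_\lambda^{j_\nu}\to1$ for all $\lambda\in\Sigma_0$.

First we let the length of the path tend to infinity. Fix $r\in\Ni$ and $n\geq g$ such that
\[
y=\frac{2r}{2r-1-z^n}
\]
has no pole in $\Sigma$. By Lemma~\ref{lex}\ref{lex-1} the graph $L_{j,r,n}$ is non-resonant for all
large $j$, and
\[
\Lambda_{L_{j,r,n}}=(z^2-1)h_j,\qquad\mbox{where }h_j=\frac{yz^{-2j}}{1-yz^{-2j}}.
\]
On a small disc around $\lambda\in\Sigma$ one has $h_j=yz^{-2j}+O(|z|^{-4j})$ as $j\to\infty$. The
Leibniz rule and the Cauchy estimates therefore give
\[
h_j^{(i)}(\lambda)=\Bigl(\frac{-2j}{\lambda}\Bigr)^i\lambda^{-2j}\bigl(y(\lambda)+o(1)\bigr)
\]
for each $i$. By the choice of $\rho$ and $\mu$ it follows that
\[
0\leq\rho^{2j}(2j)^{-\mu}\,\ell(\Lambda_{L_{j,r,n}})
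=\sum_{\lambda\in\Sigma_0}c_\lambda\,y(\lambda)\,\omega_\lambda^{-2j}+o(1).
\]
Taking $j=j_\nu$ and $\nu\to\infty$ we conclude that
\begin{equation}\label{epos}
\sum_{\lambda\in\Sigma_0}c_\lambda\,\frac{2r}{2r-1-\lambda^n}\in[0,\infty).
\end{equation}

Next we vary the bouquet. Define $\varphi(k)=\sum_{\lambda\in\Sigma_0}c_\lambda\omega_\lambda^k$ for
$k\in\Zi$. If $r=1$, then \eqref{epos} is valid for all $n\geq g$. Let $k\in\Zi$, choose $n=j_\nu-k$,
multiply \eqref{epos} by $\rho^n/2$ and let $\nu\to\infty$. Since
$\rho^n/(1-\lambda^n)\to-\omega_\lambda^k$, one obtains that $\varphi(k)$ is real and
\begin{equation}\label{eneg}
\varphi(k)\leq0\quad\mbox{for all }k\in\Zi.
\end{equation}
On the other hand, if $n\geq g$ is fixed, then \eqref{epos} is valid for all large $r$ and reads
\[
\varphi(0)+\frac{\varphi(0)+\rho^n\varphi(n)}{2r}+O(r^{-2})\geq0.
\]
Together with \eqref{eneg} this implies first that $\varphi(0)=0$ and then that $\varphi(n)=0$. So
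$\varphi(n)=0$ for all $n\geq g$. The $\omega_\lambda$ are distinct and non-zero, and hence all
$c_\lambda$ vanish by the Vandermonde determinant. This is a contradiction.

`\ref{lkey-2}'. The additive group $\cO$ is free of finite rank. So by Statement~\ref{lkey-1} there is
an integer $m\geq2$ such that $m\cO\subset\cS_g$. The powers of $z$ are eventually periodic in the finite
ring $\cO/2m\cO$. Hence there are $j\in\Ni$, $n\geq g$ and $w\in\cO$ such that
\[
z^{2j}(z^n-1)=2mw\quad\mbox{in }\cO.
\]
Let $N\in\Zi$ be the determinant of multiplication by $1+mw$ on $\cO$. Then $N\equiv1\pmod m$, and in
particular $N\neq0$. So $1+mw$ is invertible in $\cR$, and $N(1+mw)^{-1}\in\cO$ by Cramer's rule. For the
graph $L_{j,1,n}$ the polynomial $P$ of Lemma~\ref{lex}\ref{lex-1} has the class $2(1+mw)$. Therefore this
graph is non-resonant, and its value
\[
s=(1-z^2)(1+mw)^{-1}
\]
belongs to $\cS_g$. Since $1-z^2=s+mws$ and $Ns\in\cO$, one deduces that
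\[
1-z^2=Ns+m\,w\,(Ns)-(N-1)(1-z^2)\in\cS_g+m\cO\subset\cS_g.\qedhere
\]
\end{proof}

The third lemma provides a rooted graph which raises the degree of a vertex and is invisible modulo $q$.

\begin{lemma}\label{lnull}
Let $\delta\geq2$ and suppose that $|\lambda|^2>\delta-1$ for all $\lambda\in\Sigma$. Then there exists a
non-resonant rooted graph with value $0$ in which all interior vertices have degree at least $\delta$.
\end{lemma}

\begin{proof}
Let $\cT\subset\cR$ be the set of values of all non-resonant rooted graphs whose interior vertices have
degree at least $\delta$, and let $\overline\cT$ be its closure in $\cV$. By \eqref{ewedge} the set $\cT$
is closed under addition. We have to show that $0\in\cT$.

We first show that $0\in\overline\cT$. Let $K$ be the complete graph on $m+1$ vertices. Since
$1\notin\Sigma$, it follows from Lemma~\ref{lex}\ref{lex-2} that $K$ is non-resonant for large $m$ and
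that $\Lambda_K/m\to1$ uniformly near $\Sigma$. By \eqref{estem} also $K^+$ is non-resonant for large $m$,
and $\Lambda_{K^+}\to1$. So $1\in\overline\cT$.

Write $\beta=\delta-1$ and $w=z^2/\beta$. If $W$ is the wedge of $\beta$ copies of a rooted graph, then the
root of $W$ has degree at least $\delta$ in $W^+$. Hence \eqref{ewedge} and \eqref{estem} show that
\begin{equation}\label{eiter}
s\,(w+s)^{-1}\in\cT\quad\mbox{whenever $s\in\cT$ and $w+s$ is invertible.}
\end{equation}
By continuity \eqref{eiter} is also valid with $\overline\cT$ in place of $\cT$. Since $|w|>1$ on $\Sigma$,
the elements $s_j=(1+w+\ldots+w^j)^{-1}$ of $\cR$ are well defined for all $j\in\Ni_0$, and $s_j\to0$. Moreover,
$s_0=1$ and $w+s_j=s_j/s_{j+1}$. So $s_j\in\overline\cT$ for all $j$ by induction, and $0\in\overline\cT$.

Next let $G$ be any non-resonant rooted graph. Choose rooted graphs $G_\nu$ as in the definition of $\cT$ with
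values $\varepsilon_\nu\to0$. Attach $\delta$ copies of $G_\nu$ at every interior vertex of $G$. In the resulting
rooted graph all interior vertices have degree at least $\delta$. By \eqref{eglue}, eliminating the new vertices
leaves, over $\cR$, the matrix $M_G$ with the block $M_G^\circ$ replaced by $M_G^\circ+\delta\varepsilon_\nu I$.
This block is invertible over $\cR$ for large $\nu$. Hence the new graph is non-resonant for large $\nu$, and its
value converges to the value of $G$.

In particular, $\cS_3\subset\overline\cT$. A linear functional which is non-negative on $\cT$ is thus
non-negative on $\cS_3$, and it vanishes by Lemma~\ref{lkey}\ref{lkey-1}. So $\cT$ is a group by
Lemma~\ref{lcone}.
\end{proof}

It remains to put the pieces together.

\begin{proof}[{\bf Proof of Theorem~\ref{tmain}}]
Let $p_1^{k_1},\ldots,p_t^{k_t}$ be the elementary divisors of $C$ over $\Qi$. Here the $p_i\in\Zi[z]$ are
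monic and irreducible, but not necessarily distinct. The Jordan type of $C$ at $\lambda$ consists of those $k_i$
for which $p_i(\lambda)=0$. Set $e_0=0$ and $e_i=p_i^{k_i}$ for $i\in\{1,\ldots,t\}$, and choose
\[
q=(e_1\cdots e_t)^2.
\]
Fix $g\geq3$ and let $a=a_g$ be as in Lemma~\ref{lex}\ref{lex-3}. Then $a$ and $z$ are invertible in $\cR$. By
Lemma~\ref{lkey}\ref{lkey-1} there is an integer $m\geq2$ such that $ma\in\cS_g$ and $me_i\in\cS_g$ for all $i$.
So by both parts of Lemma~\ref{lkey} there exists for every $i\in\{0,\ldots,t\}$ a wedge $W_i$ of non-resonant
graphs $L_{j,r,n}$ with $n\geq g$ which has the value
\begin{equation}\label{evalue}
1-z^2-ma+me_i.
\end{equation}

Take vertices $u,v_0,\ldots,v_t$. For every $i\in\{0,\ldots,t\}$ join $u$ to $v_i$ by $m$ new paths of length $g$,
and attach $W_i$ at $v_i$. The result is a connected graph $G_0$ of minimum degree at least two. If $\delta=2$, set
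$G=G_0$. Otherwise let $G$ be obtained by attaching $\delta$ copies of the rooted graph of Lemma~\ref{lnull} at every
vertex of $G_0$. In both cases $G$ is connected and has minimum degree at least $\delta$.

We eliminate all vertices except $v_1,\ldots,v_t$ from $M_G$ and follow the classes of the entries in $\cR$. In each
step the eliminated block will be invertible over $\cR$, which means that it is invertible at every point of $\Sigma$.

First eliminate the vertices which are not in $G_0$. By \eqref{eglue} this leaves a matrix which is equal to $M_{G_0}$
over $\cR$. Next eliminate the interior vertices of the $W_i$ and the inner vertices of the paths. By \eqref{eglue},
\eqref{evalue} and Lemma~\ref{lex}\ref{lex-3} the diagonal entry at $v_i$ becomes
\[
(z^2-1)+ma+(1-z^2-ma+me_i)=me_i.
\]
So with respect to $u,v_0,v_1,\ldots,v_t$ the remaining matrix is equal over $\cR$ to
\[
\begin{pmatrix}
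b&c&c&\cdots&c\\
c&0&0&\cdots&0\\
c&0&me_1&&0\\
\vdots&\vdots&&\ddots&\\
c&0&0&&me_t
\end{pmatrix},
\]
where $b\in\cR$ and $c=-mz^ga$ is invertible. Finally eliminate $u$ and $v_0$. The corresponding block has the inverse
\[
\begin{pmatrix}b&c\\c&0\end{pmatrix}^{-1}=\begin{pmatrix}0&c^{-1}\\c^{-1}&-bc^{-2}\end{pmatrix}.
\]
Its entry at $(u,u)$ is zero, and the vertices $v_1,\ldots,v_t$ are not coupled to $v_0$. Hence this last elimination
does not change the remaining block over $\cR$. We arrive at a rational matrix function $M$ without poles in $\Sigma$
such that
\begin{equation}\label{efinal}
M=\diag(me_1,\ldots,me_t)\quad\mbox{over }\cR.
\end{equation}

Let $\lambda\in\Sigma$. By Lemmas~\ref{lbass} and \ref{lschur}\ref{lschur-1} the matrix $B_G$ and the function $M$ have the
same Jordan type at $\lambda$. The order of $e_i$ at $\lambda$ is $k_i$ if $p_i(\lambda)=0$, and zero otherwise. In both cases
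it is smaller than the order of $q$ at $\lambda$. So by \eqref{efinal} and Lemma~\ref{lschur}\ref{lschur-2} the Jordan type of
$M$ at $\lambda$ consists of the $k_i$ with $p_i(\lambda)=0$. This is the Jordan type of $C$.
\end{proof}

\section{Variations}\label{S5}

The construction leaves much freedom. We use it to show that the Jordan blocks are not restricted by planarity or by the absence
of short cycles, nor by the presence of a given subgraph.

\subsection{Planar graphs of large girth}\label{S51}

The {\bf girth} of a graph is the length of its shortest cycle.

\begin{theorem}\label{tplanar}
Let $g\geq3$. If $\delta=2$, then the graph in Theorem~\ref{tmain} can be chosen planar and of girth at least $g$.
\end{theorem}

\begin{proof}
Consider the graph $G_0$ in the proof of Theorem~\ref{tmain}, for the given $g$. Each of its maximal $2$-connected subgraphs is
either a cycle of length at least $g$, or consists of $m$ paths of length $g$ with common end points. These subgraphs are planar
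and have girth at least $g$. Hence the same is true for $G_0$.
\end{proof}

Every root of unity is an eigenvalue for arbitrarily long cycles. So by Corollary~\ref{cpoles} and Theorem~\ref{tplanar} every
non-backtracking eigenvalue of a graph of minimum degree at least two is also a non-backtracking eigenvalue of planar graphs of
arbitrarily large girth.

\subsection{Prescribed subgraphs and excluded eigenvalues}\label{S52}

In this subsection $\delta\geq2$ is again arbitrary.

\begin{theorem}\label{tsub}
Let $\delta$ and $C$ be as in Theorem~\ref{tmain}. Let $H$ be a graph, and let $p\in\Zi[z]$ be a monic polynomial whose zeros have
modulus larger than $\sqrt{\delta-1}$ and are not eigenvalues of $C$. Then the graph $G$ in Theorem~\ref{tmain} can be chosen such
that $H$ is an induced subgraph of $G$ and no zero of $p$ is an eigenvalue of $B_G$.
\end{theorem}

\begin{proof}
We use the notation of the proof of Theorem~\ref{tmain}, but now with $q=p\,(e_1\cdots e_t)^2$. Join a new vertex to all vertices of
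$H$ and make it the root. Call this rooted graph $H_1$. By Lemma~\ref{lkey}\ref{lkey-1} the group $\cS_g$ contains arbitrarily large
integers. Choose such an integer $N$ for which $M_{H_1}^\circ(\lambda)+NI$ is invertible for all $\lambda\in\Sigma$, and attach a
non-resonant rooted graph with value $N$ at every vertex of $H$. By \eqref{eglue} the resulting rooted graph $H_2$ is non-resonant.
Let $x\in\cR$ be its value. By Lemma~\ref{lkey}\ref{lkey-1} there is an $l\in\Ni$ with $-lx\in\cS_g$. Let $H_3$ be the wedge of $l$
copies of $H_2$ and a non-resonant rooted graph with value $-lx$. Then $H_3$ is non-resonant, has value $0$ and contains $H$ as an
induced subgraph.

Attach $H_3$ at the vertex $u$ of $G_0$, and then attach $\delta$ copies of the rooted graph of Lemma~\ref{lnull} at every vertex. The
resulting graph $G$ is connected, has minimum degree at least $\delta$ and contains $H$ as an induced subgraph. Eliminating the vertices
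outside $G_0$ leaves $M_{G_0}$ over $\cR$, so that \eqref{efinal} is again valid. Hence $B_G$ and $C$ have the same Jordan type at the
eigenvalues of $C$. If $p(\lambda)=0$, then $M(\lambda)$ is invertible by \eqref{efinal}, and $\lambda$ is not an eigenvalue of $B_G$.
\end{proof}

\end{document}
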